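\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\kp}{\kappa}
\newcommand{\Int}{\int_{-\pi}^{\pi}\frac{\rd k}{2\pi}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator*{\slim}{s-lim}
\setlist[enumerate]{label=(\alph*),itemsep=0mm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

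\begin{document}
\title{A short proof of the heat flux formula for quasifree\\
fermionic right mover/left mover systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Aschbacher's formula for the heat flux in the right mover/left mover states of a translation invariant quasifree fermionic chain, and of the strict positivity of their entropy production rate. The movers are identified by a Markov inequality, and the flux is evaluated by counting the bonds which cross a cut. The proof uses neither scattering theory, nor the construction of the asymptotic velocity, nor an expansion in the coupling constants. It also shows that the original hypothesis on the asymptotic velocity can be dropped from the formula, which thus extends to chains with flat bands.
\end{abstract}

\section{Introduction}

If the two halves of an infinite quantum chain are prepared at different temperatures and then allowed to interact, one expects the chain to settle into a steady state which carries heat from the warmer to the colder side. For quasifree fermions, this expectation can be turned into a theorem. The steady state was constructed by Araki and Ho \cite{AH} for the isotropic XY chain, and by Aschbacher and Pillet \cite{AP}, following the scattering approach of Ruelle \cite{Ru}, for the anisotropic one. It is a mixture of two species which travel in opposite directions, each at the temperature of one of the reservoirs.

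Aschbacher \cite{A} made this structure the definition of the right mover/left mover (R/L mover) states of a general quadratic Hamiltonian, with or without gauge invariance. His main result concerns translation invariant Hamiltonians of finite range whose asymptotic velocity has a trivial kernel. It states that the heat flux out of the left reservoir is
\begin{equation}\label{intro}
J=\frac12\Int e(k)\,|e'(k)|\,\big(\rho(\beta_Re(k))-\rho(\beta_Le(k))\big),
\end{equation}
where $e$ is the upper band function, $\rho$ is a Borel measurable Fermi function, and $\beta_L,\beta_R$ are the inverse temperatures. The proof in \cite{A}, the only one we know in this generality, has four stages. The projections onto the movers are obtained from the Kato-Rosenblum theorem. They are identified by constructing the asymptotic velocity and passing to a strong resolvent limit. The spectral type is determined through a distinction of six cases. Finally, the flux is expanded in the coupling constants, and eight multiple trigonometric sums are recombined.

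The present proof rests on two short computations instead. The first one, \eqref{markov}, bounds the part of a wave packet which lies outside the expected reservoir by a moment of its position. This gives the existence and the form of the projections at the same time. The second one, \eqref{count}, uses that exactly $|n|$ bonds of length $|n|$ cross a given cut. The resulting factor $n$ is the derivative with respect to $k$ in \eqref{intro}, so that the coupling constants never have to be written out. Our only tools are Fourier series, the functional calculus, the cyclicity of the trace, and basic real analysis. No result of \cite{A} is used. Since we need no hypothesis on the velocity, \eqref{intro} also follows for the two classes of chains with flat bands which are excluded there.

Both computations have antecedents. Moments of the position, evaluated in momentum space on smooth wave packets which avoid the band crossings, were used by Grimmett, Janson, and Scudo \cite{GJS} to derive weak limits for quantum walks, and \eqref{markov} is a one-sided variant of their method. That the derivatives of the band functions govern the propagation in periodic media is the content of \cite{AK,DLY}. The count in \eqref{count} is the one behind the trace formula for commutators of Toeplitz operators \cite{HH}, and commutators with half-space projections are a standard description of currents (see \cite{DS} for example). Formula \eqref{intro} itself is of Landauer-B\"uttiker type. For gauge-invariant systems, such formulas are derived by scattering theory in \cite{AJPP,N,BP}, and the case of periodic Jacobi matrices is treated in \cite{BJLP}. We do not rely on any of these results.

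\medskip
The remaining sections have the following content.

\smallskip
{\it Section \ref{sec:chain} (Fermionic chains)}\, We recall the definitions needed from \cite{A} and diagonalize the Hamiltonian.

{\it Section \ref{sec:movers} (Right movers and left movers)}\, We determine the spectral type and the asymptotic projections.

{\it Section \ref{sec:flux} (Heat flux)}\, We prove \eqref{intro} and characterize the chains whose entropy production rate is strictly positive.

\section{Fermionic chains}\label{sec:chain}

This section fixes the setting, which is that of \cite{A} and is based on the selfdual formalism of Araki \cite{Ar}.

The doubled 1-particle Hilbert space is $\fH:=\ell^2(\Z,\C^2)$, with a scalar product which is linear in its second argument. With $\sigma_0=1,\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, the conjugation, the translation, and the position operator act as
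\[
(\Gamma F)(x):=\sigma_1\overline{F(x)},\qquad
(\Theta F)(x):=F(x-1),\qquad
(XF)(x):=xF(x).
\]
The CAR algebra $\fA$ is generated by elements $B(F)$ which are linear in $F\in\fH$ and obey $B^*(F)=B(\Gamma F)$ and $\{B^*(F),B(G)\}=(F,G)1$. A state $\omega$ on $\fA$ has the 2-point operator $T$ if $\omega(B^*(F)B(G))=(F,TG)$ for all $F,G\in\fH$. The selfdual second quantization $b$ is the linear map on the operators of finite rank which sends $(F,\cdot\,)G$ to $B(G)B^*(F)$. The anticommutation relations give $\omega(B(G)B^*(F))=(F,(1-T)G)$, so that, for all $A$ of finite rank,
\begin{equation}\label{bA}
\omega(b(A))=\tr((1-T)A).
\end{equation}

We fix integers $x_L\le x_R$. The reservoirs occupy $\Z_L:=\{x\in\Z\,|\,x<x_L\}$ and $\Z_R:=\{x\in\Z\,|\,x>x_R\}$. For $\kp\in\{L,R\}$, we write $1_\kp$ for the characteristic function of $\Z_\kp$ and $Q_\kp$ for the multiplication by $1_\kp$. The following assumption is in force throughout.

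\begin{assumption}[Hamiltonian]\label{ass}
$H$ is a bounded selfadjoint operator on $\fH$ such that
\[
\Gamma H\Gamma=-H,\qquad [H,\Theta]=0,\qquad Q_LHQ_R=0.
\]
\end{assumption}

The spectral projection of $H$ for an eigenvalue $\lambda\in\eig(H)$ is denoted by $1_\lambda(H)$. The projections onto the pure point, absolutely continuous, and singularly continuous subspaces are $1_{pp}(H)$, $1_{ac}(H)$, and $1_{sc}(H)$.

\begin{definition}[R/L mover state]\label{def:RL}
Let $\beta_L,\beta_R\in\R$, let $T_0$ be a 2-point operator, and let $\rho$ be a Fermi function, i.e., a Borel function $\rho:\R\to[0,1]$ with $\rho(x)+\rho(-x)=1$ for all $x\in\R$.
\begin{enumerate}
\item The asymptotic projections, for $\kp\in\{L,R\}$, and the R/L mover generator are
\[
P_\kp:=\slim_{t\to\infty}\e^{-\ii tH}Q_\kp\e^{\ii tH}1_{ac}(H),\qquad
\Delta:=\beta_LP_L+\beta_RP_R.
\]
\item An R/L mover state is a state $\omega_T$ with 2-point operator $T=T_{ac}+T_{pp}$, where
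\[
T_{ac}:=\rho(\Delta H)1_{ac}(H),\qquad
T_{pp}:=\sum_{\lambda\in\eig(H)}1_\lambda(H)\,T_0\,1_\lambda(H).
\]
\end{enumerate}
\end{definition}

Proposition \ref{prop} will show that the limits exist, that $\Delta$ commutes with $H$, that the sum is finite, and that $1_{sc}(H)=0$, as is required in \cite{A}.

We identify $\fH$ with $L^2(\T,\C^2;\rd k/2\pi)$, where $\T:=[-\pi,\pi]$, by means of $F\mapsto\sum_xF(x)\e^{\ii kx}$. On smooth periodic functions, $X$ then acts as $-\ii\,\rd/\rd k$. A bounded operator which commutes with $\Theta$ is the multiplication by a bounded $2\times2$ matrix function $a$, its symbol. Its matrix block between the sites $x$ and $y$ is $a_{x-y}$, where $a_n:=\int_\T a(k)\e^{-\ii kn}\,\rd k/2\pi$.

Let $h$ be the symbol of $H$. Since $Q_LHQ_R=0$ and $h_{-n}=h_n^*$, we have $h_n=0$ for $|n|>x_R-x_L+1$. Hence
\[
h=u_0\sigma_0+u\sigma,\qquad u\sigma:=u_1\sigma_1+u_2\sigma_2+u_3\sigma_3,
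\]
with real trigonometric polynomials $u_0$ and $u=[u_1,u_2,u_3]$. If $u$ does not vanish identically, we set $O:=\{k\in(-\pi,\pi)\,|\,u(k)\ne0\}$ and $w:=u/|u|$ on $O$. Otherwise, we set $O:=(-\pi,\pi)$ and $w:=[0,0,1]$. In both cases, $\T\setminus O$ is finite. The band functions and the band projections are
\[
e_\pm:=u_0\pm|u|,\qquad \Pi_\pm:=\tfrac12(\sigma_0\pm w\sigma).
\]

\begin{lemma}[Bands]\label{lem:bands}
The functions $e_\pm$ are periodic and Lipschitz continuous. Moreover:
\begin{enumerate}
\item On $O$, $e_\pm$ and the complementary orthogonal projections $\Pi_\pm$ are real analytic, and
\[
h=e_+\Pi_++e_-\Pi_-,\qquad \tr(\Pi_\pm h')=u_0'\pm wu'=e_\pm'.
\]
\item $e_-(k)=-e_+(-k)$ for all $k\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regularity is clear from the definitions.

(a)\, Use $u=|u|w$, $(w\sigma)^2=1$, and $\tr(\sigma_i\sigma_j)=2\delta_{ij}$.

(b)\, The relation $\Gamma H\Gamma=-H$ reads $\sigma_1\overline{h(-k)}\sigma_1=-h(k)$. The largest eigenvalue of the left hand side is $e_+(-k)$, and that of the right hand side is $-e_-(k)$.
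\end{proof}

For bounded real Borel functions $a_+,a_-$ on $O$, let $D[a_\pm]$ be the operator with symbol $a_+\Pi_++a_-\Pi_-$. It acts on the range of $\Pi_\pm$ as the multiplication by the scalar function $a_\pm$. These operators therefore commute with each other, and $\chi(D[a_\pm])=D[\chi\circ a_\pm]$ for every bounded real Borel function $\chi$. Note that $H=D[e_\pm]$.

\section{Right movers and left movers}\label{sec:movers}

In this section, we show that the movers are sorted by the sign of the slope of their band. Set
\[
O_\pm^R:=\{k\in O\,|\,e_\pm'(k)>0\},\quad
O_\pm^L:=\{k\in O\,|\,e_\pm'(k)<0\},\quad
O_\pm^0:=\{k\in O\,|\,e_\pm'(k)=0\},
\]
and $E_\kp:=D[1_{O_\pm^\kp}]$ for $\kp\in\{L,0,R\}$. These three orthogonal projections add up to $1$.

\begin{proposition}[Asymptotic projections]\label{prop}
\leavevmode
\begin{enumerate}
\item We have $1_{pp}(H)=E_0$, $1_{ac}(H)=E_L+E_R$, and $1_{sc}(H)=0$, and $\eig(H)$ is finite.
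\item The asymptotic projections exist, and $P_L=E_L$ and $P_R=E_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)\, On each of the finitely many components of $O$, the analytic function $e_\pm$ is either constant or has only isolated critical points. Hence $\ran(E_0)$ is a finite sum of subspaces on each of which $H$ is a multiple of the identity. The open set $O_\pm^L\cup O_\pm^R$ is a countable union of intervals on which $e_\pm$ is a diffeomorphism onto its image. For every Borel null set $N\subseteq\R$, it thus meets $e_\pm^{-1}(N)$ in a null set, which means that $1_N(H)(E_L+E_R)=0$. Since $E_0+E_L+E_R=1$, all the claims follow.

(b)\, Fix $\kp\in\{L,R\}$ and one of the two signs. Let $F=\Pi_\pm\varphi$, where $\varphi\neq0$ is a smooth $\C^2$-valued function with compact support in $O_\pm^\kp$. Such vectors, taken for both signs, span a dense subspace of $\ran(E_\kp)$, and they satisfy $\e^{\ii tH}F=\e^{\ii te_\pm}F$.

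Let $v$ be the value of largest modulus which $e_\pm'$ takes on the support of $\varphi$. On this support, $0\le1-e_\pm'/v<1$. Moreover, $v>0$ if $\kp=R$ and $v<0$ if $\kp=L$. In both cases,
\[
1-\frac{x-x_\kp}{vt}\ge1\qquad\text{for all $x\in\Z\setminus\Z_\kp$ and all $t>0$}.
\]
On smooth functions with compact support in $O$, we have $X\e^{\ii te_\pm}=\e^{\ii te_\pm}(te_\pm'+X)$. Therefore, for every integer $n\ge1$,
\begin{equation}\label{markov}
\big\|(1-Q_\kp)\e^{\ii tH}F\big\|
\le\Big\|\Big(1-\frac{X-x_\kp}{vt}\Big)^{n}\e^{\ii te_\pm}F\Big\|
=\Big\|\Big(1-\frac{e_\pm'}{v}-\frac{X-x_\kp}{vt}\Big)^{n}F\Big\|.
\end{equation}
The last vector is a polynomial in $1/t$ with constant term $(1-e_\pm'/v)^nF$. Letting first $t\to\infty$ and then $n\to\infty$, we see that the left hand side tends to zero. By density, $(1-Q_\kp)\e^{\ii tH}E_\kp\to0$ strongly.

Consequently, $\e^{-\ii tH}Q_\kp\e^{\ii tH}E_\kp\to E_\kp$. For the other reservoir $\kp'\ne\kp$, we have $Q_{\kp'}=Q_{\kp'}(1-Q_\kp)$ and thus $\e^{-\ii tH}Q_{\kp'}\e^{\ii tH}E_\kp\to0$. Together with (a), this is the assertion.
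\end{proof}

\section{Heat flux}\label{sec:flux}

In this section, we express the flux in terms of symbols and derive the main theorem from this expression. We write $H_L:=Q_LHQ_L$.

\begin{definition}[Heat flux]\label{def:flux}
The 1-particle observable of the heat flux out of the left reservoir is
\[
\Phi:=-\frac12\frac{\rd}{\rd t}\Big|_{t=0}\e^{\ii tH}H_L\e^{-\ii tH}=-\frac\ii2[H,H_L].
\]
In an R/L mover state $\omega_T$, the heat flux is $J:=\omega_T(b(\Phi))$ and the entropy production rate is $(\beta_R-\beta_L)J$. We also set $J_{pp}:=-\tr(T_{pp}\Phi)$ and $J_{ac}:=-\tr(T_{ac}\Phi)$.
\end{definition}

\begin{lemma}[Trace identity]\label{lem:trace}
The operator $\Phi$ has finite rank. If a bounded operator $A$ commutes with $H$ and $\Theta$ and has the symbol $a$, then
\begin{equation}\label{trace}
-\tr(A\Phi)=\frac12\Int\tr\big(a(k)h(k)h'(k)\big).
\end{equation}
\end{lemma}

\begin{proof}
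Since $H$ has finite range, $K:=Q_LH(1-Q_L)$ and $[H,Q_L]=K^*-K$ have only finitely many nonzero matrix blocks. From $H_L=Q_LH-K$, we get
\[
[H,H_L]=[H,Q_L]H-[H,K],
\]
so that $\Phi$ has finite rank. By cyclicity, $\tr(A[H,K])=\tr([A,H]K)=0$, and hence $-\tr(A\Phi)=\frac\ii2\tr(AH[H,Q_L])$.

Let $c:=ah$ be the symbol of $AH$. The block of $[H,Q_L]$ between the sites $y+n$ and $y$ is $h_n(1_L(y)-1_L(y+n))$. Therefore,
\begin{equation}\label{count}
\tr(AH[H,Q_L])
=\sum_{n\in\Z}\tr(c_{-n}h_n)\sum_{y\in\Z}\big(1_L(y)-1_L(y+n)\big)
=\sum_{n\in\Z}n\tr(c_{-n}h_n),
\end{equation}
where all the sums are finite. Since $h'(k)=\sum_n\ii nh_n\e^{\ii kn}$, the last sum equals $-\ii\int_\T\tr(ch')\,\rd k/2\pi$.
\end{proof}

In the following, $e:=e_+=u_0+|u|$, and $e'$ is its derivative on $O$. We can now prove the main theorem.

\begin{thm}[R/L mover heat flux]\label{thm:main}
Let $H$ satisfy Assumption \ref{ass}, and let $\omega_T$ be an R/L mover state for $H$ and for any $T_0$, $\rho$, $\beta_L$, and $\beta_R$ as in Definition \ref{def:RL}. Then $J=J_{pp}+J_{ac}$, and:
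\begin{enumerate}
\item $J_{pp}=0$.
\item With $\Delta_{\beta_L,\beta_R}(x):=\rho(\beta_Rx)-\rho(\beta_Lx)$, we have
\begin{equation}\label{J}
J_{ac}=\frac12\Int e(k)\,|e'(k)|\,\Delta_{\beta_L,\beta_R}(e(k)).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
For $A=1$, the integrand in \eqref{trace} is the derivative of the periodic function $\tr(h^2)/2$. Thus $\tr(\Phi)=0$, and \eqref{bA} gives $J=-\tr(T\Phi)=J_{pp}+J_{ac}$.

(a)\, For each of the finitely many $\lambda\in\eig(H)$, we have $1_\lambda(H)[H,H_L]1_\lambda(H)=0$. Hence $J_{pp}=-\sum_\lambda\tr(T_01_\lambda(H)\Phi1_\lambda(H))=0$.

(b)\, By Proposition \ref{prop}, $T_{ac}=D[a_\pm]$, where $a_\pm$ equals $\rho(\beta_Re_\pm)$ on $O_\pm^R$, $\rho(\beta_Le_\pm)$ on $O_\pm^L$, and $0$ on $O_\pm^0$. Define
\[
f(x):=x\big(\rho(\beta_Rx)+\rho(\beta_Lx)\big),\qquad
g(x):=x\big(\rho(\beta_Rx)-\rho(\beta_Lx)\big).
\]
Lemma \ref{lem:trace} and Lemma \ref{lem:bands}\,(a) yield
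\begin{equation}\label{split}
J_{ac}=\frac12\sum_\pm\Int a_\pm e_\pm e_\pm'
=\frac14\sum_\pm\Int\big(f(e_\pm)\,e_\pm'+g(e_\pm)\,|e_\pm'|\big),
\end{equation}
where the second equality is checked pointwise according to the sign of $e_\pm'$.

The terms containing $f$ vanish. Indeed, if $\chi$ is continuous, then $\chi(e_\pm)e_\pm'$ is the derivative of a periodic Lipschitz function and has integral zero. The image of the finite signed measure $e_\pm'\,\rd k$ under $e_\pm$ is therefore the zero measure, and the integral also vanishes for the locally bounded Borel function $\chi=f$.

Finally, $g$ is even because $\rho(-x)=1-\rho(x)$. By Lemma \ref{lem:bands}\,(b), the substitution $k\mapsto-k$ shows that the two terms containing $g$ are equal. This proves \eqref{J}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains the theorem ``R/L mover heat flux'' of \cite[Section 6]{A}. The function called $e'$ there agrees with ours on $O$ by Lemma \ref{lem:bands}\,(a). The hypotheses there are Assumption \ref{ass} and two further conditions, neither of which we have used: $H$ is not a multiple of the identity, and $0\notin\eig(\bar V)$. Here, $\bar V$ is the bounded extension of the asymptotic velocity, which is given on the domain of $X$ by $VF:=\lim_{t\to\infty}t^{-1}\e^{-\ii tH}X\e^{\ii tH}F$.
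\end{remark}

The next statement contains the theorem ``Nonvanishing heat flux'' of \cite[Section 6]{A} and its corollary, and adds a converse.

\begin{thm}[Strict positivity]\label{thm:pos}
In the situation of Theorem \ref{thm:main}, let $\rho$ be strictly increasing and let $\beta_L<\beta_R$. Then:
\begin{enumerate}
\item The heat flux and the entropy production rate are strictly positive if $e$ is not constant, and they vanish if $e$ is constant.
\item If $0\notin\eig(\bar V)$, then $e$ is not constant.
\end{enumerate}
\end{thm}

\begin{proof}
(a)\, We have $x\,\Delta_{\beta_L,\beta_R}(x)>0$ for all $x\ne0$. The integrand in \eqref{J} is thus nonnegative, and it is positive exactly where $ee'\ne0$. These points form an open subset of $O$, which is empty if and only if the continuous function $e$ is constant.

(b)\, Suppose that $e$ is constant, and choose $F=\Pi_+\varphi\ne0$ with $\varphi$ smooth and compactly supported in $O$. Then $F$ is an eigenvector of $H$ in the domain of $X$. Hence $\|\e^{-\ii tH}X\e^{\ii tH}F\|=\|XF\|$ for all $t$, and $VF=0$.
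\end{proof}

We close with a chain which conducts heat although it lies outside the scope of the theorems in \cite{A}.

\begin{example}[Flat band]
The symbol $h(k)=\sin(k)(\sigma_0+\sigma_1)$ satisfies Assumption \ref{ass} and has the eigenvalues $0$ and $2\sin(k)$. Since $H$ has nonzero finitely supported vectors in its kernel, $0\in\eig(\bar V)$. We have $e(k)=2\max\{\sin(k),0\}$, and Theorem \ref{thm:main} gives, for every $T_0$,
\[
J=\frac1{2\pi}\int_0^2\rd x\;x\,\big(\rho(\beta_Rx)-\rho(\beta_Lx)\big).
\]
\end{example}

\end{document}
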